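# Non-basic rigid inner forms over global function fields: classification and reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillery's Tate–Nakayama theorem classifies the basic torsors on the rigid gerbe of a global function field and determines which families of basic local torsors are global. It assumes a density condition on the lifts of places used to build the gerbe. We remove this condition and extend the classification to all torsors whose Newton homomorphism factors through a torus. For forms of $\mathrm{GL}_n$, $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, these are all the torsors. We then prove a reciprocity law for such torsors. It describes the image of localization for almost every choice of lifts, but not for every choice.

## 1. Introduction

Let $F$ be a global function field of characteristic $p$, with Galois group $\Gamma=\mathrm{Gal}(F^s/F)$ and set of places $V$. A *section* $\dot V$ is a choice of a place $\dot v$ of $F^s$ above each $v\in V$. Write $\Gamma_v$ for the decomposition group of $\dot v$. Reductive groups are connected, and cohomology is flat cohomology.

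A $G$-torsor $b$ on a gerbe with commutative band $U$ has a *Newton homomorphism* $\nu_b:U_{\bar F}\to G_{\bar F}$, defined up to conjugacy. We call $b$ *basic* if $\nu_b$ is central, and *toral* if $\nu_b$ factors through a torus.

### 1.1. Previous results

Following Kaletha's work over number fields [Ka], Dillery [D2] constructs a rigid gerbe $\mathcal E_{\dot V}$ under a hypothesis which, as in [KT], can be written

$$\textstyle\bigcup_v\Gamma_v\ \text{ is dense in }\Gamma. \tag{dens}$$

His main theorem [D2, Theorem 4.11] describes the basic torsors by linear algebra. Its corollaries describe their localizations.

In [D3, Theorem 1.1] he extends the classification to basic torsors on the product of $\mathcal E_{\dot V}$ with Kottwitz's gerbe $\mathcal K$, globalizing a construction of Fargues [Fa]. Kang [Kg] treats central classes on general Galois gerbes in characteristic zero, and also assumes (dens) for the rigid gerbe.

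Non-basic torsors on $\mathcal K$ were classified by Hamacher and Kim [HK]. For the rigid gerbe of a $p$-adic field, Dillery and Schwein [DS] construct an injective Kottwitz map on the classes coming from maximal tori, and [BMD] treats vector bundles. I know of no global classification or reciprocity law for torsors that are non-central on the rigid band.

### 1.2. New results

Let $\Gamma$ act on an abelian group $M$ through a finite quotient $\mathrm{Gal}(E/F)$. We use the following notation.

- $M[V]_0$ is the group of finitely supported families $(m_v)$ with sum zero.
- $B(M)=(M\otimes\mathbb Z[V_E]_0)_\Gamma$, where $V_E$ is the set of places of $E$.
- $R(M)$ is the kernel of the map $M[V]_0\to B(M)$ given by $(m_v)\mapsto\sum m_v\otimes\dot v|_E$.
- $IM$ and $I_vM$ are the augmentation submodules for $\Gamma$ and $\Gamma_v$.

Let $H$ be reductive, with cocharacter lattice $Y$ and coroot lattice $Q$. Put
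$$Y^+=\{y\in Y_{\mathbb Q}:\langle\alpha,y\rangle\in\mathbb Z\text{ for all roots }\alpha\},\qquad \pi=Y/Q,\qquad \pi^+=Y^+/Q.$$
The Weyl group acts trivially on $\pi^+$. So $\pi\subset\pi^+$ are independent of the maximal torus and are unchanged by inner twisting.

Definition 2 introduces rigid gerbes $\mathcal E$ for an arbitrary section. Dillery's gerbe is one of them. Put $\mathcal G=\mathcal K\times\mathcal E$, with band $U=\mathbb D\times P$. Locally put $\mathcal G_v=\mathcal K_v\times\mathcal E_v$, with band $\mathbb D_v\times u_v$. The restriction of $\nu_b$ to $\mathbb D$ is the *slope* of $b$. Torsors on $\mathcal E$ are exactly the torsors on $\mathcal G$ of slope zero.

**Theorem A.** *A rigid gerbe exists for every section $\dot V$. For any such gerbe and any reductive $H$, there are canonical bijections*
$$\iota_H:\pi^+[V]_0/R(\pi)\xrightarrow{\sim}H^1_{\rm bas}(\mathcal G,H),\qquad \iota_H:\pi^+/I_v\pi\xrightarrow{\sim}H^1_{\rm bas}(\mathcal G_v,H),$$
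*under which localization is $\lambda\mapsto\lambda_v$. The classes on $\mathcal E$ correspond to the torsion subgroup.*

The new point in Theorem A is that $\dot V$ is arbitrary. Theorems B and C are new for Dillery's own gerbe as well.

We state them for quasi-split $G$, which loses nothing (see §2.4). Fix an $F$-pinning, with torus $T$, lattices $Y\supset Q$, roots $\Phi\supset\Phi^+$ and Weyl group $W$. A cocycle $s\in Z^1(\Gamma,W)$ defines a twisted action $\sigma_s=s(\sigma)\sigma$, a module $Y_s$ and a torus $T_s$. By §2,
$$\mathrm{Hom}_F(U,T_s)=B(Y_{s,\mathbb Q})\oplus(Y_{\mathbb Q}/Y)[V]_0 .$$
For $\nu$ in this group, put $\Phi_\nu=\{\alpha:\alpha\circ\nu=1\}$ and $\Phi_\nu^+=\Phi_\nu\cap\Phi^+$. Let $Q_\nu$ be the coroot lattice of $\Phi_\nu$.

A *type* is a pair $t=(s,\nu)$ such that every $\sigma_s$ preserves $\Phi_\nu^+$. An isomorphism $(s,\nu)\to(s',\nu')$ is an element $w\in W$ with
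$$w\sigma_sw^{-1}=\sigma_{s'},\qquad w\circ\nu=\nu',\qquad w\Phi_\nu^+=\Phi_{\nu'}^+.$$
Let $\Omega_t$ be the automorphism group of $t$. Let
$$\mathcal Y_t\subset (Y_{\mathbb Q}/Q_\nu)[V]_0\big/R(Y_s/Q_\nu)$$
consist of the elements with the same image as $\nu$ in $B((Y_s/Q_\nu)_{\mathbb Q})\oplus(Y_{\mathbb Q}/Y)[V]_0$. This set may be empty.

The group $\Omega_t$ acts affinely on $\mathcal Y_t$, with translations defined as follows. Let $A$ be the étale algebra of families $(a_\alpha)_{\alpha\in\Phi}$ in $F^s$ with $a_{\sigma_s\alpha}=\sigma(a_\alpha)$. Let $A_\pm$ be the subalgebra where $a_{-\alpha}=a_\alpha$. Choose *$a$-data*, that is, $a\in A^\times$ with $a_{-\alpha}=-a_\alpha$.

The norm-one torus of $A/A_\pm$ has cocharacter module $L=\mathbb Z[\Phi]/\langle[\alpha]+[-\alpha]\rangle$. Tate–Nakayama duality gives $A_\pm^\times/\mathrm{Nm}\,A^\times=B(L)_{\rm tors}$. For $w\in\Omega_t$, let $d_w\in B(Y_s/Q_\nu)$ be the image of $(a_{w\alpha}/a_\alpha)_\alpha\in A_\pm^\times$ under $[\alpha]\mapsto\alpha^\vee$. By the Hasse norm theorem, $d_w$ is determined by quadratic norm residue symbols.

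**Theorem B (classification).** *Let $\dot V$ be any section.*

(a) *The formula $\lambda\cdot w=w^{-1}\lambda+d_w$ defines an action of $\Omega_t$ on $\mathcal Y_t$, and there is a bijection*
$$\coprod_{t/\cong}\mathcal Y_t/\Omega_t\ \xrightarrow{\sim}\ H^1_{\rm toral}(\mathcal G,G).$$
*The classes of type $(s,\nu)$ have Newton homomorphism $\nu$. The same holds over each $F_v$.*

(b) *A class is toral if and only if it comes from a maximal torus of $G$ defined over the ground field.*

(c) *Suppose $G$ has no torsion prime other than $p$: for every closed subsystem $\Psi\subset\Phi$, the torsion of $Y/\mathbb Z\Psi^\vee$ is a $p$-group. Then every torsor is toral.*

For central $\nu$ one has $s=1$ and $\Omega_t=1$, and (a) reduces to Theorem A. Part (c) applies if $G_{\rm der}$ is simply connected with factors of types A and C. It also applies if $p=2$ and all factors have type B, C, D or $\mathrm G_2$.

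By (b), a local toral class $b_v$ is the image of $\iota_{T'}(\lambda)$ for a maximal $F_v$-torus $T'$. Conjugating $T'$ to $T$, regard $\lambda$ as an element of $Y_{\mathbb Q}$, and put
$$\kappa_v(b_v)=W\lambda+Q+I_vY\ \subset\ Y_{\mathbb Q}.$$
Lemma 7 shows that this set depends only on $b_v$. Call a family $(b_v)$ of toral classes, almost all trivial, *balanced* if there is $y\in Y_{\mathbb Q}[V]_0$ with $y_v\in\kappa_v(b_v)$ for every $v$.

Give the set of sections the product of the $\Gamma$-invariant probability measures. In §5 we define *generic* sections, independently of $G$. Almost every section is generic and satisfies (dens).

**Theorem C (reciprocity).**

(a) *For every section, the localizations of a toral class form a balanced family.*

(b) *Conversely, let $(b_v)$ be balanced. Assume that $\dot V$ is generic, or that $\nu_{b_v}|_{u_v}$ is non-central for at most one $v$. Then $(b_v)$ is the localization of a toral class. This class lies on $\mathcal E$ if every $b_v$ lies on $\mathcal E_v$.*

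(c) *In the situation of (b), the number of such toral classes is finite if all $b_v$ are basic, and infinite otherwise.*

(d) *For every $F$ there are a section satisfying (dens) and a balanced family $b_v\in H^1(\mathcal E_v,\mathrm{SL}_3)$, non-basic at exactly two places, that comes from no global torsor.*

So, unlike the basic reciprocity law, the non-basic one depends on $\dot V$, and "at most one" in (b) is sharp.

**Scope.** Non-toral classes, which can occur when $G$ has a torsion prime other than $p$, are not classified here. When (dens) fails I do not single out a canonical class in $H^2(F,P)$; the theorems hold for every rigid gerbe.

## 2. Preliminaries

### 2.1. Decomposition groups always generate

The following lemma replaces (dens).

**Lemma 1.** *Let $\dot V$ be any section, and let $\Gamma$ act on $M$ through $\Delta=\mathrm{Gal}(E/F)$.*

(a) *The images $\Delta_v$ of the $\Gamma_v$ generate $\Delta$, and $IM=\sum_vI_vM$.*

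(b) *$B(M)$ is independent of $E$, and $M[V]_0\to B(M)$ is surjective.*

(c) *If $M'\to M$ is surjective, so is $R(M')\to R(M)$.*

(d) *The kernel of $B(M)\to\bigoplus_vM_{\Gamma_v}$ is finite if $M$ is finitely generated, and zero if $M$ is a $\mathbb Q$-vector space.*

*Proof.* (a) By Chebotarev's theorem, the subgroup generated by the $\Delta_v$ meets every conjugacy class. By Jordan's lemma it is $\Delta$. The second claim follows from $(\sigma\tau-1)m=(\sigma-1)\tau m+(\tau-1)m$.

(b) Let $E'\supset E$ be finite Galois over $F$, and put $\Delta'=\mathrm{Gal}(E'/E)$. By (a) for $E'/E$, the map $H_1(\Delta',\mathbb Z[V_{E'}])\to H_1(\Delta',\mathbb Z)$ is onto. The homology sequence gives $(\mathbb Z[V_{E'}]_0)_{\Delta'}=\mathbb Z[V_E]_0$, which proves independence.

Now divide $\mathbb Z[V_E]$ by the $\Delta$-submodule generated by the differences $\dot v-\dot v'$. All $\dot v$ acquire the same image. This image is fixed by every $\Delta_v$, hence by $\Delta$, so every place of $E$ has that image. The differences therefore generate $\mathbb Z[V_E]_0$ as a $\Delta$-module. Since $m\otimes\sigma x=\sigma^{-1}m\otimes x$ in $B(M)$, surjectivity follows.

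(c) Let $M''$ be the kernel. Lift $r\in R(M)$ to $M'[V]_0$. Since $B$ is right exact, the class of this lift comes from $B(M'')$. By (b) it comes from an element of $M''[V]_0$, which we subtract.

(d) By the homology sequence, the kernel is a quotient of $H_1(\Delta,M)$. ∎

### 2.2. Results used

**(K)** Kottwitz [Ko] constructs gerbes $\mathcal K$ and $\mathcal K_v$, and morphisms $\mathcal K_v\to\mathcal K_{F_v}$ attached to $\dot v$. Their bands $\mathbb D$ and $\mathbb D_v$ have character groups $\varinjlim\mathbb Z[V_E]_0$ and $\mathbb Q$. The first is also a $\mathbb Q$-vector space, since the transition maps multiply by local degrees. For a torus $T$ with cocharacter module $Y$,
$$H^1(\mathcal K,T)=B(Y),\qquad \mathrm{Hom}_F(\mathbb D,T)=B(Y_{\mathbb Q}),$$
and likewise locally with $\Gamma_v$-coinvariants in place of $B$. These identifications are functorial and compatible with localization. The Newton map is induced by $Y\to Y_{\mathbb Q}$, and its kernel gives the Tate–Nakayama identification $H^1(F,T)=B(Y)_{\rm tors}$. The character $q\in\mathbb Q$ pushes $\mathcal K_v$ to the Brauer class of invariant $q$.

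**(L)** For $M$ of multiplicative type and finite type, put $M_*=\mathrm{Hom}(X^*(M),\mathbb Q/\mathbb Z)$. This functor is exact, and $T_*=Y_{\mathbb Q}/Y$. The local rigid gerbe $\mathcal E_v$ of [D1, §3] has band $u_v$, whose characters are the locally constant functions $\Gamma_v\to\mathbb Q/\mathbb Z$. Thus $\mathrm{Hom}_{F_v}(u_v,M)=M_*$, where $x\in M_*$ corresponds to the map on characters
$$\chi\longmapsto\big(\sigma\mapsto\langle\chi,\sigma x\rangle\big).\tag{1}$$
The character $q\in\mathbb Q/\mathbb Z$ pushes $\mathcal E_v$ to the Brauer class of invariant $-q$.

**(S)** Let $k=F$ or $F_v$, and let $H$ be semisimple and simply connected over $k$. Then $H^1(k,H)=1$ [Ha, BT]. Moreover $H^1(k,H_{\rm ad})\to H^2(k,Z(H))$ is surjective (Douai; see [GA, §5]).

**(T)** A reductive $F_v$-group has an elliptic maximal torus [De, §2.4]. Given maximal tori of a reductive $F$-group $H$ at finitely many places, some maximal $F$-torus is $H(F_v)$-conjugate to each of them. Indeed, the variety of maximal tori is smooth and rational (SGA3, XIV.6.1), and its $H(F_v)$-orbits are open.

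We also use three standard consequences of class field theory. First, $H^3(k,M)=0$ for $M$ of multiplicative type. Second, classes in $H^2(F_v,T)$ are detected by the $F_v$-characters of the torus $T$. Third, the locally trivial classes in $H^2(F,T)$ are killed by the degree of a splitting field.

### 2.3. Rigid gerbes

Let $P$ be the group whose characters are the locally constant functions $\Gamma\to(\mathbb Q/\mathbb Z)[V]_0$. Then $\mathrm{Hom}_F(P,M)=M_*[V]_0$. Taking the $v$-component of a function and restricting it to $\Gamma_v$ defines $u_v\to P_{F_v}$. Composition with this map is $\phi\mapsto\phi_v$.

**Definition 2.** A *rigid gerbe for $\dot V$* is a $P$-gerbe $\mathcal E$ over $F$, split over $\bar F$, together with morphisms $\mathcal E_v\to\mathcal E_{F_v}$ inducing these maps on bands.

Under (dens), Dillery's gerbe is an example, by [D2, §§3.2 and 4.1].

**Proposition 3.** *A rigid gerbe exists for every section. For any rigid gerbe and any $M$ of multiplicative type, the map $\mathrm{Hom}_F(P,M)\to H^2(F,M)$, $\phi\mapsto\phi_*\mathcal E$, is surjective. The same holds for $\mathcal E_v$.*

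*Proof.* First take $M=\mathrm{Res}_{E/F}\mu_n$, with $E/F$ finite Galois. Then $H^2(F,M)=\mathrm{Br}(E)[n]$. Corestriction preserves local invariants, so by (L) the map $x\mapsto x_*\mathcal E_v$ induces an isomorphism $(M_*)_{\Gamma_v}\cong H^2(F_v,M)$. The fundamental sequence for $\mathrm{Br}(E)$ becomes
$$0\to H^2(F,M)\to\bigoplus_v(M_*)_{\Gamma_v}\xrightarrow{\ \sum\ }(M_*)_\Gamma.\tag{2}$$

Write $P=\varprojlim P_i$, where $X^*(P_i)$ consists of the functions $\mathrm{Gal}(E_i/F)\to(\frac1{n_i}\mathbb Z/\mathbb Z)[S_i]_0$ for a cofinal sequence $(E_i,n_i,S_i)$. Each $P_i$ is a power of $\mathrm{Res}_{E_i/F}\mu_{n_i}$. The projection $p_i\in(P_i)_*[V]_0$ has sum zero. By (2), there is a unique $\xi_i\in H^2(F,P_i)$ with localizations $(p_{i,v})_*\mathcal E_v$. Uniqueness makes the $\xi_i$ compatible. Choose a tower of gerbes $\mathcal E_i$ representing them. Its limit $\mathcal E$ is a $P$-gerbe [D2, §2.3].

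The isomorphism classes of morphisms $\mathcal E_v\to(\mathcal E_i)_{F_v}$ inducing $p_{i,v}$ form a torsor under $H^1(F_v,P_i)$. This group is a finite product of compact groups $E_{i,w}^\times/(E_{i,w}^\times)^{n_i}$. The transition maps are induced by norms and projections, so they are continuous. By compactness there is a compatible system of morphisms, which gives $\mathcal E_v\to\mathcal E_{F_v}$.

For $M=\mathrm{Res}_{E/F}\mu_n$, surjectivity follows from (2) and the equality $IM_*=\sum I_vM_*$. In general, a class in $H^2(F,M)$ is torsion and so comes from a finite subgroup of $M$. That subgroup is a quotient of a power of some $\mathrm{Res}_{E/F}\mu_n$, and $H^3$ of the kernel vanishes. The local argument is the same. ∎

### 2.4. Lifting torsors

From here through §4, everything also holds over $F_v$. One replaces $\mathcal G$, $M[V]_0$, $B(M)$ and $R(M)$ by $\mathcal G_v$, $M$, $M_{\Gamma_v}$ and $I_vM$.

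A torsor under an affine algebraic group comes from a finite type quotient of $\mathcal G$. Objects on which the band acts trivially descend to $F$. If $b_0$ is a basic $H$-torsor, then $\nu_{b_0}$ is defined over $F$, and $\mathrm{Aut}(b_0)$ is an inner form $H'$ of $H$. Twisting by $b_0$ gives a bijection $H^1(\mathcal G,H')\to H^1(\mathcal G,H)$ that multiplies Newton homomorphisms by $\nu_{b_0}$.

Let $1\to C\to\tilde H\to H\to1$ be a central extension, with $C$ of multiplicative type. The fibres of $H^1(\mathcal G,\tilde H)\to H^1(\mathcal G,H)$ are the $H^1(\mathcal G,C)$-orbits.

Suppose $\tilde\nu:U\to Z(\tilde H)$ lifts the Newton homomorphism of an $H$-torsor $b$. Where the gerbe is trivial, torsors with a given central Newton homomorphism are just ordinary torsors. So the lifts of $b$ with Newton homomorphism $\tilde\nu$ form a $C$-gerbe over $F$. Call its class $o(b,\tilde\nu)$. Twisting by $C$-torsors gives, with a suitable sign convention,
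$$o(b,\tilde\nu\phi)=o(b,\tilde\nu)+\phi_*\mathcal G\qquad(\phi:U\to C).\tag{3}$$
For $H=1$ we get the exact sequence
$$0\to H^1(F,C)\to H^1(\mathcal G,C)\to\mathrm{Hom}_F(U,C)\to H^2(F,C).\tag{4}$$

**Lemma 4.** (a) *A surjection $\tilde H\to H$ of reductive groups with central kernel is surjective on basic classes.*

(b) *If $H$ is semisimple and simply connected, then $b\mapsto\nu_b$ is a bijection from $H^1_{\rm bas}(\mathcal G,H)$ to $\mathrm{Hom}_F(U,Z(H))=Z(H)_*[V]_0$.*

*Proof.* (a) The functor $\mathrm{Hom}_F(U,-)$ is exact on groups of multiplicative type, so $\nu_b$ lifts to $Z(\tilde H)$. By (3) and Proposition 3, some lift has zero obstruction.

(b) Given $\phi$, by (S) and (3) there is $\bar b\in H^1(F,H_{\rm ad})$ with $o(\bar b,\phi)=0$. This proves surjectivity. If $\nu_b=\nu_{b'}$, then $\mathrm{Isom}(b,b')$ descends to an $\mathrm{Aut}(b)$-torsor over $F$, which is trivial by (S). ∎

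By (a), every reductive group is the twist of its quasi-split inner form $G$ by a basic $G_{\rm sc}$-torsor. By (b), this torsor has slope zero and is trivial at almost all places. Twisting by it commutes with localization and preserves basic classes, toral classes and slope zero. This is why it suffices to state Theorems B and C for quasi-split groups.

## 3. Proof of Theorem A

For a torus $T$ and $\lambda\in Y_{\mathbb Q}[V]_0$, let $\nu(\lambda)$ be the image of $\lambda$ in
$$\mathrm{Hom}_F(U,T)=B(Y_{\mathbb Q})\oplus(Y_{\mathbb Q}/Y)[V]_0 .$$

**Proposition 5.** *There is a unique homomorphism $\iota_T:Y_{\mathbb Q}[V]_0\to H^1(\mathcal G,T)$ such that $\iota_T(\lambda)$ has Newton homomorphism $\nu(\lambda)$. It is functorial and compatible with localization. It is surjective with kernel $R(Y)$, and it extends Kottwitz's isomorphism.*

*Proof.* Let $\chi$ be an $F_v$-character of $T$. By (K) and (L), $(\chi\circ\nu(\lambda_v))_*\mathcal G_v$ has invariant $\langle\chi,\lambda_v\rangle-\langle\chi,\lambda_v\rangle=0$. Hence $\nu(\lambda_v)_*\mathcal G_v=0$. So $\lambda\mapsto\nu(\lambda)_*\mathcal G$ maps a $\mathbb Q$-vector space into the locally trivial classes. These have bounded exponent, so the map is zero.

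Pulling back (4) therefore gives an extension of $Y_{\mathbb Q}[V]_0$ by $H^1(F,T)$. The latter group has bounded exponent, so the extension splits uniquely. This defines $\iota_T$. The same uniqueness gives functoriality and compatibility with localization.

On $Y[V]_0$, compare $\iota_T$ with the map $Y[V]_0\to B(Y)=H^1(\mathcal K,T)$. They give the same Newton homomorphisms. So they agree for induced tori, where $H^1(F,T)=0$. Every $Y$ is a quotient of an induced lattice, so they agree in general.

If $\iota_T(\lambda)$ is trivial, then $\lambda\in Y[V]_0$, and the comparison shows that the kernel is $R(Y)$. Finally, given any class, we can subtract some $\iota_T(\lambda)$ to make its Newton homomorphism trivial on $P$. The result lies in $H^1(\mathcal K,T)$, which is in the image by Lemma 1(b). ∎

Now let $H$ be reductive, with maximal central torus $Z^\circ$. Then
$$\pi^+=Z(H_{\rm sc})_*\oplus X_*(Z^\circ)_{\mathbb Q}.$$
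Lemma 4(b) and Proposition 5 attach to each $\lambda\in\pi^+[V]_0$ a basic class for $H_{\rm sc}\times Z^\circ$. Define $\iota_H(\lambda)$ to be its image in $H$. By Lemma 4(a), $\iota_H$ is onto $H^1_{\rm bas}(\mathcal G,H)$.

**Lemma 6.**

(a) *The Newton homomorphism of $\iota_H(\lambda)$ is the image of $\lambda$ in $\mathrm{Hom}_F(U,Z(H))=B(\pi_{\mathbb Q})\oplus(\pi^+/\pi)[V]_0$.*

(b) *The maps $\iota$ commute with localization, with surjections having central kernel, and with $H\to H/H_{\rm der}$.*

(c) *If $T\subset H$ is a maximal torus and $\nu(\lambda):U\to T$ is central in $H$, then $\iota_T(\lambda)$ maps to $\iota_H(\lambda)$.*

(d) *Twisting by a torsor of class $\iota_H(\lambda_0)$ sends $\iota_{H'}(\lambda)$ to $\iota_H(\lambda+\lambda_0)$.*

(e) *Every basic class comes from a maximal torus.*

*Proof.* By the definition of $\iota_H$, parts (a)–(d) reduce to $H=H_{\rm sc}\times Z^\circ$. On the first factor, classes are determined by their Newton homomorphisms. On the second, apply Proposition 5.

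For (e), use (T) to choose $T$ elliptic at every place in the support of $\lambda$. Lift $\lambda$ to $Y^+[V]_0$ without enlarging its support. By Lemma 1(d), its slope in the adjoint torus is zero. So (c) applies. ∎

It remains to find the fibres of $\iota_H$.

Suppose first that $H_{\rm der}$ is simply connected, so that $\pi=X_*(H/H_{\rm der})$. Let two basic torsors have the same Newton homomorphism and isomorphic images in $H/H_{\rm der}$. The isomorphisms between them that lift a fixed isomorphism of the images descend to a torsor over $F$ under a form of $H_{\rm der}$. By (S), the two torsors are isomorphic. Lemma 6 and Proposition 5 now show that $\iota_H(\lambda)=\iota_H(\lambda')$ exactly when $\lambda-\lambda'\in R(\pi)$.

In general, embed $\mu=\ker(H_{\rm sc}\times Z^\circ\to H)$ in a torus $C$ and put
$$\tilde H=(H_{\rm sc}\times Z^\circ\times C)/\mu .\tag{5}$$
This is a central extension of $H$ by $C$ with simply connected derived group. The maps $\tilde\pi\to\pi$ and $\tilde\pi^+\to\pi^+$ are onto, and the latter has kernel $X_*(C)_{\mathbb Q}$. Two classes for $\tilde H$ have the same image exactly when they differ by some $\iota_C(\gamma)$. Hence $\iota_H(\lambda)=\iota_H(\lambda')$ exactly when some lift of $\lambda-\lambda'$ lies in $R(\tilde\pi)$. By Lemma 1(c), this means $\lambda-\lambda'\in R(\pi)$.

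Finally, $(\pi^+[V]_0/R(\pi))\otimes\mathbb Q=B(\pi_{\mathbb Q})$. So the torsion elements are those of slope zero. ∎

## 4. Proof of Theorem B

The decomposition by connected Newton centralizers follows the local work [DS]. To compute its pieces we use the cocycles of Langlands and Shelstad.

**Step 1: lifting $s$.** Let $N$ be the normalizer of the preimage of $T$ in $G_{\rm sc}$, and let $n:W\to N(F^s)$ be the Tits section. By [LS, Lemma 2.1.A], which is an identity over $\mathbb Z$,
$$n(w_1)n(w_2)=\prod_{\alpha>0,\ w_1^{-1}\alpha<0,\ (w_1w_2)^{-1}\alpha>0}\alpha^\vee(-1)\cdot n(w_1w_2).$$
For a family of nonzero scalars with $a_{-\alpha}=-a_\alpha$, put
$$n_a(w)=\prod_{\alpha>0,\ w^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot n(w),\qquad (a^w)_\alpha=a_{w\alpha}.$$
Then
$$n_a(w_1)\,n_{a^{w_1}}(w_2)=n_a(w_1w_2).\tag{6}$$
Indeed, each root $\alpha$ in the Tits product contributes the extra factor $\alpha^\vee(a_\alpha)\,(-\alpha)^\vee(-a_\alpha)=\alpha^\vee(-1)$ on the left. This cancels its Tits factor, and all other factors match.

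If $a$ is $a$-data for $s$, then $\sigma(n_a(w))=n_{a^{s(\sigma)}}(\sigma(w))$. So (6) shows that $m(\sigma)=n_a(s(\sigma))$ is a cocycle in $N$ lifting $s$.

**Step 2: the classes attached to a type.** Let $t=(s,\nu)$ be a type. The twisted group $G_m$ contains $T_s$, and twisting identifies $H^1(\mathcal G,G_m)$ with $H^1(\mathcal G,G)$.

The centralizer $Z_\nu$ of $\nu$ in $G_m$ is smooth. Its identity component $H$ is reductive, with maximal torus $T_s$ and roots $\Phi_\nu$ [CGP, A.8.10, A.8.12]. By conjugacy of Borel pairs in $H$, the component group is
$$W_\nu^+=\{w\in W:w\circ\nu=\nu,\ w\Phi^+_\nu=\Phi_\nu^+\},$$
with $\sigma$ acting by conjugation by $\sigma_s$. Its group of $F$-points is $\Omega_t$.

By Theorem A and Lemma 6(a), $\iota_H$ identifies $\mathcal Y_t$ with the set of classes for $H$ having Newton homomorphism $\nu$. We obtain a map $\mathcal Y_t\to H^1_{\rm toral}(\mathcal G,G)$.

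A $G_m$-torsor whose Newton homomorphism is conjugate to $\nu$ has a canonical reduction to $Z_\nu$. It consists of the points $x$ with $u\cdot x=x\nu(u)$ for all $u\in U$. So such torsors are equivalent to $Z_\nu$-torsors with Newton homomorphism $\nu$.

**Step 3: the fibres.** For $w\in\Omega_t$, let $Z_w$ be the corresponding component of $Z_\nu$. It is an $H$-bitorsor over $F$. The reductions of $b\times^HZ_\nu$ to $H$ are exactly the torsors $b\times^HZ_w$. Hence the fibres of $\mathcal Y_t\to H^1(\mathcal G,G)$ are the orbits of the action $b\mapsto b\times^HZ_w$.

We compute this action. Take $\dot w=n_a(w)$ and put $c_\alpha=a_{w\alpha}/a_\alpha$. Since $s(\sigma)\sigma(w)=ws(\sigma)$, formula (6) gives
$$m(\sigma)\sigma(\dot w)=n_a(ws(\sigma))=\dot w\,n_{a^w}(s(\sigma)).$$
The right $H$-torsor $Z_w$ therefore has cocycle
$$\dot w^{-1}m(\sigma)\sigma(\dot w)m(\sigma)^{-1}=\prod_{\alpha>0,\ \sigma_s^{-1}\alpha<0}\alpha^\vee(c_\alpha).\tag{7}$$

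Embed $L$ in $\mathbb Z[\Phi]=X_*(\mathrm{Res}_{A/F}\mathbb G_m)$ by $[\alpha]\mapsto(\alpha)-(-\alpha)$. Over $F^s$, the element $c\in A_\pm^\times$ is the norm of $\tilde c=\prod_{\alpha>0}(\alpha)(c_\alpha)$, and
$$\tilde c/\sigma(\tilde c)=\prod_{\alpha>0,\ \sigma_s^{-1}\alpha<0}[\alpha](c_\alpha).$$
This cocycle represents the class of $c$ in $A_\pm^\times/\mathrm{Nm}\,A^\times$; signs do not matter, as that group has exponent 2. Thus (7) represents $d_w$.

The left action identifies $H$ with $\mathrm{Aut}(Z_w)$. Since $h\dot w=\dot w(\dot w^{-1}h\dot w)$, it induces $w^{-1}$ on $\pi^+$. By Lemma 6(b)–(d),
$$\iota_H(\lambda)\times^HZ_w=\iota_H(w^{-1}\lambda+d_w).$$

**Step 4: every toral Newton homomorphism belongs to a type.** Let $b$ be toral. The $F$-group $J=\mathrm{Aut}(b)$ is a form of the centralizer of $\nu_b$. So it is smooth and has a maximal $F$-torus $T'$, of the same dimension as $T$. The band action $U\to J$ lands in the centre of $J^\circ$, hence in $T'$.

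The local trivializations of $b$ carrying $T$ to $T'$ reduce $b$ to the normalizer of $T$. The band acts trivially on the associated $W$-torsor, which therefore descends to $F$. A cocycle $s$ for it identifies $T'$ with $T_s$, and $\nu_b$ with an $F$-homomorphism $\nu:U\to T_s$.

Each $\sigma_s$ preserves $\Phi_\nu$. So there is a unique $r_\sigma\in W(\Phi_\nu)$ such that $r_\sigma\sigma_s$ preserves $\Phi_\nu^+$. By uniqueness, $s'(\sigma)=r_\sigma s(\sigma)$ is a cocycle. Since $W(\Phi_\nu)$ fixes $\nu$, the pair $(s',\nu)$ is a type.

**Step 5: the types partition the toral classes.** Fix a type $(s,\nu)$. Homomorphisms into $T$ that are $G$-conjugate are $W$-conjugate. So any type whose homomorphism is conjugate to $\nu$ is isomorphic to one of the form $(s',\nu)$, after adjusting by $W(\Phi_\nu)$. Conjugation by $N$ does not change the image of the map in Step 2.

Write $s'=es$. Then $(s',\nu)$ is a type exactly when $e$ is a cocycle in $W_\nu^+$. Two such types are isomorphic exactly when their cocycles are cohomologous in $W_\nu^+$.

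On the other hand, let $b$ be a $Z_\nu$-torsor with Newton homomorphism $\nu$. Since $\nu(U)\subset H$, the quotient $b/H$ descends to a class in $H^1(F,W_\nu^+)$. This class is trivial exactly when $b$ comes from $H$.

If $m'$ is any cocycle in $N$ lifting $s'$, then $m'm^{-1}$ is a cocycle in $Z_\nu$ lifting $e$. Twisting by it shows that the torsors with $[b/H]=[e]$ are exactly those attached to $(s',\nu)$. With Steps 3 and 4, this proves (a).

**Proof of (b).** By (S), $m(\sigma)=g^{-1}\sigma(g)$ for some $g\in G_{\rm sc}(F^s)$. The twisting bijection is then induced by $\mathrm{Ad}(g):G_m\cong G$. Apply Lemma 6(e) to $H$. The converse is clear.

**Proof of (c).** Over $\bar F$, write the image of $\nu_b$ as $M^\circ\times M'$, with $M^\circ$ connected and $M'$ finite of order prime to $p$. The centralizer of a semisimple element of order prime to $|(Y/Q)_{\rm tors}|$ is connected [St, §2], and its root system is closed. By induction on generators, $G'=Z_G(M')$ is connected reductive.

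The group $M^\circ$ is central in the reductive group $Z_{G'}(M^\circ)^\circ$. So it lies in a maximal torus of $G'$. That torus also contains the central subgroup $M'$. ∎

## 5. Proof of Theorem C

### 5.1. The invariant

Let $m$ be any cocycle in $N$, with image $s$. For $\lambda\in Y_{\mathbb Q}[V]_0$, let $[m,\lambda]$ be the image of $\iota_{T_s}(\lambda)$ in $H^1(\mathcal G,G_m)=H^1(\mathcal G,G)$. Its localization is $[m|_{\Gamma_v},\lambda_v]$. By Theorem B(b), the classes $[m,\lambda]$ are exactly the toral classes. The following rules hold globally and locally.

- **(R1)** If $x\in N(F^s)$ lifts $w$, then $[m,\lambda]=[x\,m\,\sigma(x)^{-1},w\lambda]$.
- **(R2)** If $m$ and $m'$ lift the same $s$, then $[m',\lambda]=[m,\lambda+q]$ for some $q\in Q[V]_0$.
- **(R3)** If $q\in Q[V]_0$ has slope zero, then $[m,q]$ is trivial.

Rule (R1) is functoriality. For (R2), the class of $m'm^{-1}$ in $H^1(F,T_{s,\rm sc})$ is $\iota(q)$ for some such $q$. In (R3), the class comes from $H^1(F,G_{\rm sc})=1$.

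By Lemma 1(d), a toral class is basic, or has slope zero, exactly when all its localizations do.

**Lemma 7.** *Over $F_v$, the set $W\lambda+Q+I_vY$ depends only on the class $[m,\lambda]$.*

*Proof.* The group $W$ acts trivially on $Y/Q$. So $Q+I_vY$ is $W$-stable, and it equals $Q+I_vY_s$ for every $s$.

Suppose $[m,\lambda]=[m',\lambda']$. Lift $\lambda$ and $\lambda'$ to the extension (5) of $G$. The resulting classes differ by a $C$-torsor, so they become equal after changing one lift. We may therefore assume that $Y/Q$ is torsion-free.

The two Newton homomorphisms are conjugate by some $w\in W$. Evaluating (1) at $\sigma=1$ gives $\lambda'-w\lambda\in Y$. By Proposition 5 for $G/G_{\rm der}$, the image of this element in $Y/Q$ lies in $I_v(Y/Q)$. ∎

Part (a) follows. For $b=[m,\lambda]$ take $y=\lambda$. Almost all localizations are trivial by (R3).

### 5.2. Generic sections

**Lemma 8.** *Let $S\subset V$ be finite, let $s_v\in Z^1(\Gamma_v,W)$ for $v\in S$, and let $E/F$ be a finite Galois extension splitting $G$. There is $s\in Z^1(\Gamma,W)$ such that $s|_{\Gamma_v}$ is cohomologous to $s_v$ for $v\in S$, and $s(\Gamma_E)=W$.*

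*Proof.* For each $w\in W$, add to $S$ a new place split in $E$, with the unramified homomorphism sending Frobenius to $w$. By Step 1 and (S), each $s_v$ is the image of a cocycle $g_v^{-1}\sigma(g_v)$. So it represents the class of the maximal $F_v$-torus $g_vTg_v^{-1}$.

Approximate these tori by a global one using (T), and let $s$ represent its class. The homomorphism $s|_{\Gamma_E}$ meets every conjugacy class of $W$, so it is onto. ∎

Call $\dot V$ *generic* if, for all $G$, $S$ and $(s_v)$, there is $s$ with $s|_{\Gamma_v}$ **equal** to $s_v$ for each $v\in S$. Adding places as above, one can then also require $s(\Gamma_E)=W$.

The next argument is modelled on Geyer's theorem on free products of decomposition groups [Ge].

**Lemma 9.** *Almost every section is generic and satisfies (dens).*

*Proof.* Fix a section with decomposition groups $\Gamma_v^0$. Translate its places by independent Haar-random elements $\tau_v\in\Gamma$. The cocycles on $\Gamma_v=\tau_v\Gamma_v^0\tau_v^{-1}$ are the maps
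$$\tau_v\sigma\tau_v^{-1}\longmapsto\tau_v(t_v(\sigma)),\qquad t_v\in Z^1(\Gamma_v^0,W).\tag{8}$$
There are only countably many triples $(G,S,(t_v))$, so it suffices to treat one.

Let $E_0/F$ be a finite Galois extension splitting $G$. By Lemma 8, choose inductively finite Galois extensions $E_j\supset E_{j-1}$ of $F$, cocycles $s_j$ factoring through $\mathrm{Gal}(E_j/F)$, and elements $w_{j,v}\in W$, such that
$$s_j(\Gamma_{E_{j-1}})=W,\qquad s_j(\sigma)=w_{j,v}\,t_v(\sigma)\,\sigma(w_{j,v})^{-1}\quad(\sigma\in\Gamma_v^0,\ v\in S).$$
Consider the event
$$s_j(\tau_v)=\tau_v(w_{j,v})^{-1}\quad\text{for all }v\in S.\tag{9}$$
If it occurs, the homomorphism $\Gamma\to W\rtimes\Gamma$ defined by $s_j$ sends $\tau_v$ to $\tau_vw_{j,v}^{-1}$. Hence $s_j$ restricts to (8) on $\Gamma_v$.

Conditional on the restrictions $\tau_v|_{E_{j-1}}$, the elements $s_j(\tau_v)$ are independent and uniform in $W$. So (9) has conditional probability $|W|^{-|S|}$, while the earlier events depend only on those restrictions. The probability that the first $j$ events all fail is therefore $(1-|W|^{-|S|})^j$, which tends to zero.

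For (dens), fix $\sigma\in\mathrm{Gal}(E/F)$. By Chebotarev's theorem, there are infinitely many $v$ for which $\sigma\in\Delta_v$ has probability at least $1/[E:F]$. These events are independent, so almost surely one occurs. ∎

### 5.3. Proof of (b)

Let $y$ witness that $(b_v)$ is balanced. Let $S$ be a finite set outside which $b_v$ is trivial and $y_v=0$. For $v\in S$, write $b_v=[m_v,\lambda_v]$, with $m_v$ lifting $s_v$. By (R1), and by changing $\lambda_v$ modulo $I_vY_{s_v}$, we may arrange that
$$\lambda_v\in y_v+Q.\tag{10}$$

Fix a finite Galois extension $E$ splitting $G$, and a place $v_0\notin S$ split in $E$. Let $s_{v_0}$ be unramified, sending Frobenius to a Coxeter element. This element has no nonzero fixed vector in $Q_{\mathbb Q}$.

If $\dot V$ is generic, choose $s$ restricting to $s_v$ for all $v\in S\cup\{v_0\}$, with $s(\Gamma_E)=W$.

In the other case, take $s$ from Lemma 8. Conjugate it to get equality at the exceptional place, if there is one. At each other $v\in S$, use (R1) to make $s_v$ equal to $s|_{\Gamma_v}$. There $\lambda_v\in Y^+$, so $w\lambda_v\in\lambda_v+Q$ and (10) is preserved.

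In both cases, lift $s$ to a cocycle $m$ in $N$. By (R2), we may take $m_v=m|_{\Gamma_v}$ while keeping (10). Put
$$\lambda_{v_0}=-\sum_{v\in S}\lambda_v\in Q,\qquad \lambda_v=0\quad(v\notin S\cup\{v_0\}).$$
Then $\lambda\in Y_{\mathbb Q}[V]_0$, and $b=[m,\lambda]$ localizes to $b_v$ for $v\in S$. By the choice of $s_{v_0}$, the element $\lambda_{v_0}$ has slope zero. So $b$ is trivial outside $S$ by (R3). The assertion about $\mathcal E$ follows from §5.1. ∎

### 5.4. Proof of (c)

If all $b_v$ are basic, any toral class with these localizations is basic. By Theorem A, such classes form a coset of $\ker(B(\pi)\to\bigoplus_v\pi_{\Gamma_v})$. This group is finite by Lemma 1(d).

Otherwise the class $b$ constructed in §5.3 has $\Phi_\nu\ne\Phi$, where $\nu=\nu(\lambda)$. Hence $W(\Phi_\nu)\neq W$. The group $\mathrm{Aut}(b)^\circ$ has maximal torus $T_s$ and root system $\Phi_\nu$. If it were split over $E$, then $\Gamma_E$ would act on $Y_s$ through $W(\Phi_\nu)$. This contradicts $s(\Gamma_E)=W$.

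Since $E$ can be arbitrarily large, no finite extension splits all these groups. So there are infinitely many classes $b$. ∎

### 5.5. Proof of (d)

Fix distinct places $v_1,v_2,v_3$ and a Sylow pro-2 subgroup $\Sigma\subset\Gamma$. By the Sylow theorems, we can choose $\dot v_1$ and $\dot v_2$ so that $\Sigma$ contains a Sylow pro-2 subgroup of each of $\Gamma_{v_1}$ and $\Gamma_{v_2}$. Choose the other lifts so that (dens) holds, as in the last paragraph of the proof of Lemma 9.

Take $G=\mathrm{SL}_3$. Let $s_1,s_2,s_3$ be the unramified homomorphisms at these places sending Frobenius to $(12)$, $(23)$ and $(123)$ respectively. Choose lifts $m_i$, and put
$$\lambda_1=\tfrac13(1,-1,0),\qquad\lambda_2=\tfrac13(0,2,-2),\qquad\lambda_3=\tfrac13(-1,-1,2).$$
Let $b_{v_i}=[m_i,\lambda_i]$, and let the other $b_v$ be trivial. All slopes are zero, and only $b_{v_1}$ and $b_{v_2}$ are non-basic. The family is balanced because $\lambda_1+\lambda_2+\lambda_3=0$.

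Suppose it comes from a global class. By Theorem B(c), that class has the form $[m,\mu]$. Let $s:\Gamma\to S_3$ be the image of $m$. Comparing Newton homomorphisms by (1), we find that $\mu_v\in Y$ away from the $v_i$. We also find elements $w_i\in S_3$ with
$$s(\sigma)\mu_{v_i}\equiv w_is_i(\sigma)\lambda_i\pmod Y\qquad(\sigma\in\Gamma_{v_i}).$$

Modulo $Y$, the vectors $\lambda_1$ and $\lambda_2$ have trivial stabilizer in $S_3$, while $\lambda_3$ is fixed. Hence $s|_{\Gamma_{v_i}}=w_is_iw_i^{-1}$ for $i=1,2$. The relation $\sum\mu_v=0$ gives
$$w_1\lambda_1+w_2\lambda_2+\lambda_3\equiv0\equiv w_1\lambda_1+w_1\lambda_2+\lambda_3\pmod Y,$$
so $w_1=w_2$.

Thus $s(\Gamma_{v_1})$ and $s(\Gamma_{v_2})$ are distinct subgroups of order 2, and they generate $S_3$. But both lie in the 2-group $s(\Sigma)$, a contradiction. ∎
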